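\documentclass{amsart}

\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Periodic problems without ellipticity]{Discrete Fourier multipliers and periodic boundary value problems without ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $P(D)u+Q(D)Au=f$ in $(0,2\pi)^n$ with $\nu$-periodic boundary conditions, where $A$ is a closed operator in a UMD space and $Q$ is weaker than $P$. We replace ellipticity of the polynomials $P$ and $Q$ by an algebraic condition called flatness, and characterize unique solvability in $L^p$ by an iterated form of $\cR$-boundedness. Flatness is also necessary: if $p\ne2$ and exactly one of the polynomials is flat, then the problem is ill-posed for every unbounded $A$. In particular, for $p\ne2$ and unbounded $A$ we obtain necessary and sufficient conditions for elliptic $P$ and arbitrary $Q$, and for $Q=1$ and arbitrary $P$. We also determine when ordinary $\cR$-boundedness suffices, and give an application to maximal regularity in cylindrical domains.
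\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the operator-valued equation
\begin{equation}\label{bvp}
P(D)u+Q(D)Au=f\quad\text{in }\cQ_n:=(0,2\pi)^n
\end{equation}
under $\nu$-periodic boundary conditions, which say that $e^{-\nu\cdot x}u(x)$ is periodic. Here $\nu\in\C^n$, $A$ is a closed operator in a Banach space $X$, and $P,Q$ are nonzero complex polynomials. Denk and Nau \cite[Theorem~3.6]{DN} treated the case where $X$ is a UMD space and $P,Q$ are elliptic of orders $m_1\ge m_2$. They proved that unique solvability in $L^p$-Sobolev spaces is equivalent to the $\cR$-boundedness of the suitably normalized inverses of
\begin{equation}\label{symbol}
L(k):=P(k-i\nu)+Q(k-i\nu)A\qquad(k\in\Z^n).
\end{equation}
Our aim is to remove ellipticity and to find out how far this is possible.

Two kinds of problems lead to non-elliptic symbols. The first are time-periodic evolution equations with further periodic variables. For example, the strongly damped wave equation $u_{tt}+(1+\partial_t)(A-\Delta)u=f$ corresponds to
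\begin{equation}\label{damped}
P(\xi)=-\xi_1^2+(1+i\xi_1)|\xi'|^2,\qquad Q(\xi)=1+i\xi_1 .
\end{equation}
The second are problems in a cylinder $\cQ_n\times V$, where $A$ realizes a boundary value problem in $V$ and the operator in the periodic directions is only hypoelliptic, or is of product type.

The solution space has to be adapted to the symbols. Indeed, if $A$ is unbounded and $m_2<m_1$, then testing with exponentials shows that an isomorphism from $W^{m_1,p}_{\nu,per}(\cQ_n,X)\cap W^{m_2,p}(\cQ_n,D(A))$ onto $L^p(\cQ_n,X)$ forces ellipticity. We therefore ask that $N(D)u\in L^p$ for all polynomials $N$ weaker than $P$ in the sense of H\"ormander, and that $N(D)Au\in L^p$ for all $N$ weaker than $Q$. The condition $m_2\le m_1$ becomes the condition that $Q$ is weaker than $P$. In the elliptic case this is exactly the setting of \cite{DN}.

We call a polynomial \emph{flat} if, in every linear coordinate system and for every weight with distinct positive entries, its weighted principal part has no real zero off the coordinate hyperplanes. Elliptic polynomials, the heat symbol, the symbols \eqref{damped} and all products of linear forms are flat. The wave symbol in three variables and the hypoelliptic polynomial
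\begin{equation}\label{bad}
1+(\xi_1-\xi_2^2)^4+\xi_2^6
\end{equation}
are not.

Our main result (Theorem~\ref{main}) has two parts. For flat $P,Q$ and any UMD space $X$, unique solvability is equivalent to an $n$-fold iterated $\cR$-boundedness condition. Ordinary $\cR$-boundedness suffices if $X$ has property $(\alpha)$, or if the pair $(P,Q)$ is \emph{unmixed}, as every elliptic pair is. Conversely, if $p\ne2$ and exactly one of $P,Q$ is flat, then \eqref{bvp} is ill-posed for every unbounded operator in every Banach space.

For $p\neq2$ and unbounded $A$ this gives a characterization with no hypothesis on $P$ when $Q=1$. When $P$ is elliptic of positive order and $n\ge2$, it gives one with no hypothesis on $X$, and none on $Q$ beyond $\deg Q\le\deg P$ (Corollary~\ref{complete}). Theorem~\ref{alpha} shows that the alternative ``property $(\alpha)$ or unmixed'' is sharp, and Section~5 contains an application to parabolic problems. We do not decide the case in which neither polynomial is flat; see Remark~\ref{open}.

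The $\cR$-boundedness criterion goes back to Weis \cite{We} and, for periodic problems with $n=1$, to Arendt and Bu \cite{AB}. The proof in \cite{DN} rests on the multiplier theorem of Bu and Kim \cite{BK}; see \cite{Na} for further developments. Several non-elliptic sufficient conditions are known. Hyt\"onen \cite{Hy} proved an anisotropic multiplier theorem in UMD spaces, the operator sum method is developed in \cite{KW}, and Newton polygons \cite{GV} were combined with $\cR$-boundedness in \cite{DSS,DK}. In these results the coordinates are fixed in advance. The role of property $(\alpha)$ for multi-parameter multipliers was clarified in \cite{Zi,La,HW}. Lorist, van Neerven, Veraar and Weis \cite{LNVW} recently showed that the UMD assumption cannot be omitted from Weis' theorem.

The obstruction for $p\ne2$ has its origin in Fefferman's work on the ball multiplier \cite{Fe}. Kenig and Tomas \cite{KT} applied his method to second order operators and to functions of $\xi_2-\xi_1^2$, and He and Sikora \cite{HS} recently used their theorem for the resolvent of the Laplacian near its spectrum. We use Fefferman's method as well, but for zero sets of arbitrary codimension and multiplicity. To our knowledge, a condition on symbols of arbitrary order that is both sufficient and necessary has not been given before.

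\section{Discrete Fourier multipliers and $\cR^d$-boundedness}

Throughout, $X\ne\{0\}$ is a complex Banach space, $1<p<\infty$ and $D=-i\nabla$. A function $M\colon\Z^n\to\cL(X)$ is a \emph{multiplier} if the map $T_M\colon\sum e^{ik\cdot x}x_k\mapsto\sum e^{ik\cdot x}M(k)x_k$ extends from trigonometric polynomials to a bounded operator in $L^p(\cQ_n,X)$. By the closed graph theorem, it is equivalent that $M\hat f$ be the sequence of Fourier coefficients of an $L^p$-function for every $f\in L^p(\cQ_n,X)$. The multipliers form a Banach algebra with norm $\|T_M\|$. We refer to \cite{HNVW1,HNVW2} for UMD spaces and $\cR$-boundedness.

Let $\varepsilon^i_m$ $(i,m\in\N)$ be independent random variables on a probability space $\Omega$, uniformly distributed on the unit circle. We define $\cR$-bounds with these variables and with exponent $p$, so that the $\cR$-bound of a set of scalars is the supremum of their moduli. For $j\in\N^d$ put $\varepsilon_j:=\varepsilon^1_{j_1}\cdots\varepsilon^d_{j_d}$. For $S\subset\N^d$ and an array $T\colon S\to\cL(X)$, let $\|T\|_S$ be the least constant $C$ such that
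\[
\Big\|\sum_{j\in S}\varepsilon_jT(j)x_j\Big\|_{L^p(\Omega,X)}\le C\Big\|\sum_{j\in S}\varepsilon_jx_j\Big\|_{L^p(\Omega,X)}
\]
for all finitely supported $(x_j)$. The arrays of finite norm form a unital Banach algebra, and $\sup_j\|T(j)\|\le\|T\|_S$. The space $X$ has \emph{property $(\alpha)$} if $\sup_{E\subset\N^2}\|\one_E\|_{\N^2}<\infty$.

\begin{definition}
A function $M\colon\Z^n\to\cL(X)$ is \emph{$\cR^d$-bounded} if there is a constant $C$ such that
\[
\big\|j\mapsto M(k^1_{j_1}+\dots+k^d_{j_d})\big\|_{\N^d}\le C
\]
for all sequences $(k^1_m)_m,\dots,(k^d_m)_m$ in $\Z^n$.
\end{definition}

\begin{lemma}\label{Rd}
a) A multiplier $M$ is $\cR^d$-bounded for every $d$, with constant $\|T_M\|$.

b) $\cR^{d+1}$-boundedness implies $\cR^d$-boundedness, and $\cR^1$-boundedness means that the range is $\cR$-bounded. If $X$ has property $(\alpha)$, all these notions coincide.

c) If $T(j)$ depends on only one of the indices $j_i$, then $\|T\|_S$ is at most the $\cR$-bound of the range of $T$.
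\end{lemma}

\begin{proof}
a) We follow \cite[Proposition~1.11]{AB}. Put $k_j=\sum_ik^i_{j_i}$, apply $T_M$ to $\sum_j\varepsilon_je^{ik_j\cdot x}x_j$, and integrate over $\Omega$. For fixed $x$, the variables $e^{ik^i_m\cdot x}\varepsilon^i_m$ have the same joint distribution as the $\varepsilon^i_m$. So the exponentials drop out of both sides.

b) For the first claim fix the last index and take $k^{d+1}_m=0$. Under property $(\alpha)$ the products $\varepsilon_j$ may be replaced, up to constants, by independent variables \cite[Section~7.5]{HNVW2}.

c) Condition on the variables belonging to the other indices.
\end{proof}

For $\phi\colon\R\to\C$, let $[\phi]$ be the sum of $\sup|\phi|$ and the supremum of the variations of $\phi$ on the intervals $\pm[2^m,2^{m+1}]$, $m\in\Z$. The only multiplier theorem we need is one-dimensional and scalar.

\begin{theorem}[{\cite{Bo86}, see \cite[Section~8.3]{HNVW2}}]\label{Marc}
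If $X$ is a UMD space and $[\phi]<\infty$, then $\phi$ is a Fourier multiplier in $L^p(\R,X)$ of norm at most $C_{p,X}[\phi]$.
\end{theorem}

\begin{lemma}\label{tools}
Let $X$ be a UMD space.

a) For $a\in\R^n$, the function $k\mapsto\phi(a\cdot k)$ is a multiplier of norm at most $C_{p,X}[\phi]$.

b) For $a\in\R^d$ we have $\|j\mapsto\phi(a\cdot j)\|_{\N^d}\le C_{p,X}[\phi]$. In particular, $\|\one_S\|_{\N^d}<\infty$ if $S$ is cut out of $\N^d$ by finitely many open or closed half-spaces.

c) Let $y_1,\dots,y_d$ be real linear forms, $\rho>1$, and $I_j:=\prod_i[\rho^{j_i},\rho^{j_i+1})$. The function which equals $T(j)$ if $(y_1(k),\dots,y_d(k))\in I_j$, $j\in\N^d$, and vanishes elsewhere, is a multiplier of norm at most $C_{\rho,d,p,X}\|T\|_{\N^d}$.
\end{lemma}

\begin{proof}
a) This is the usual transference argument. Let $f$ be a trigonometric polynomial. At the cost of a fixed factor in $[\phi]$, we may make $\phi$ constant near each of the finitely many points $a\cdot k$ with $\hat f(k)\ne0$, keeping its values there. Let $g\neq0$ be a Schwartz function whose Fourier transform is supported sufficiently close to $0$. Then $\phi(D_t)$ maps $g(t)f(x+ta)$ to $g(t)(T_{\phi(a\cdot\,)}f)(x+ta)$. Apply Theorem~\ref{Marc} and integrate over $x$.

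b) Combine a) with Lemma~\ref{Rd}~a), writing $j=\sum_ij_ie_i$.

c) Let $\Delta_j$ be the Fourier projection belonging to $I_j$. At each point of $\Omega$, the operators $\sum\varepsilon_j\Delta_j$ and $\sum\overline{\varepsilon_j}\Delta_j$ are products of $d$ multipliers as in a), so their norms are at most a constant $C$. For a trigonometric polynomial $f$, with norms in $L^p(\Omega\times\cQ_n,X)$, it follows that
\[
\Big\|\sum T(j)\Delta_jf\Big\|\le C\Big\|\sum\varepsilon_jT(j)\Delta_jf\Big\|\le C\|T\|_{\N^d}\Big\|\sum\varepsilon_j\Delta_jf\Big\|\le C^2\|T\|_{\N^d}\|f\|.\qedhere
\]
\end{proof}

\section{Flat polynomials}

For a polynomial $F$ on $\R^n$ put $\wt F:=\sum_\gamma|\partial^\gamma F|$. As in \cite[Section~10.4]{Ho}, $N$ is \emph{weaker} than $F$, written $N\prec F$, if $\wt N\le C\wt F$ on $\R^n$. Two polynomials are \emph{equally strong} if each is weaker than the other. Derivatives of $F$ are weaker than $F$, and complex translates of $F$ are equally strong. By equivalence of norms in finite dimensions, $\wt F(\xi)$ is comparable to the maximum of $|F|$ over the lattice points in a sufficiently large fixed ball around $\xi$. Hence $N\prec F$ as soon as $|N|\le C\wt F$ on $\Z^n$. For elliptic $F$ we have $N\prec F$ if and only if $\deg N\le\deg F$. Nonzero constants count as elliptic.

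Let $y=(y_1,\dots,y_n)$ be linear coordinates on $\R^n$, let $w\in(0,\infty)^n$, and let $F=\sum f_\alpha y^\alpha\ne0$. We write $\deg_wF:=\max\{w\cdot\alpha:f_\alpha\ne0\}$, and $F_w$ for the sum of the terms attaining this maximum. Put $\rho^wy:=(\rho^{w_i}y_i)_i$. Differentiation lowers $\deg_w$, so
\begin{equation}\label{lim}
\rho^{-\deg_wF}\,\wt F(\rho^wy)\to|F_w(y)|\qquad(\rho\to\infty).
\end{equation}
Consequently $N\prec F$ implies $\deg_wN\le\deg_wF$, and $|N_w|\le C|F_w|$ in the case of equality. We call $w$ \emph{admissible} if its entries are pairwise distinct, and \emph{generic} if they are linearly independent over $\mathbb Q$. For generic $w$, $F_w$ is a monomial.

\begin{definition}
a) A polynomial $F\ne0$ is \emph{flat} if, for all linear coordinates and all admissible $w$, the polynomial $F_w$ has no zero in $(\R\setminus\{0\})^n$.

b) A pair $(P,Q)$ is \emph{mixed} if, for some linear coordinates and some generic $w$, the quotient $P_w/Q_w$ depends on at least two of the coordinates. Otherwise it is \emph{unmixed}.
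\end{definition}

\begin{lemma}\label{rules}
a) Both notions are unchanged when the polynomials are replaced by equally strong ones. A product is flat if and only if its factors are.

b) If $F$ is flat and $\pi\colon\R^{n'}\to\R^n$ is linear and onto, then $F\circ\pi$ is flat. If $F_1,F_2$ are flat and $\wt F$ is comparable to $\wt F_1+\wt F_2$, then $F$ is flat. Both statements also hold with the property ``$(F,1)$ is unmixed'' in place of ``$F$ is flat''.

c) Elliptic polynomials are flat. If $P$ is elliptic and $Q\prec P$, then $(P,Q)$ is unmixed if and only if $Q$ is elliptic.
\end{lemma}

\begin{proof}
Part a) and the statements on sums follow from \eqref{lim} and $(FG)_w=F_wG_w$. For the rest, order the coordinates so that $w_1>w_2>\cdots$, and let $e_i$ be the corresponding basis.

b) Let $I$ be the set of all $i$ with $\pi e_i\notin\operatorname{span}\{\pi e_l:l<i\}$. In the basis $(\pi e_i)_{i\in I}$ of $\R^n$, the coordinates of $\pi y$ have the form $y_i+\sum_{l>i}c_{il}y_l$. Hence $(F\circ\pi)_w(y)=F_{w_I}(y_I)$.

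c) For elliptic $F$ we have $F_w=cy_1^{\deg F}$ with $c\ne0$. If $Q$ is not elliptic, choose $e_1$ as a zero of its principal part, and choose $w$ generic, decreasing and close to $(1,\dots,1)$. Then $Q_w=cy^\alpha$ with $\alpha_1<|\alpha|=\deg Q\le\deg P$. So $P_w/Q_w$ depends on $y_1$ and on another coordinate.
\end{proof}

\begin{remark}
By Lemma~\ref{rules}, the following are flat: polynomials of degree one, homogeneous polynomials in two variables, the symbols \eqref{damped}, the products $\prod_i(1+\ell_i(\xi)^2)$ with arbitrary real linear forms $\ell_i$, and sums of nonnegative flat polynomials such as $\xi_1^6+\xi_1^4\xi_2^4+\xi_2^6$. For $P=\sum\xi_i^{2m_i}$ and for $P=i\xi_1+|\xi'|^2$, the polynomial $P$ is flat and $(P,1)$ is unmixed. The weight $(2,1)$ shows that \eqref{bad} is not flat. The wave symbol $y_1y_3-y_2^2$ is excluded by the weight $(3,2,1)$.
\end{remark}

Let $1\le d\le n$, and split linear coordinates as $y=(y',y'')\in\R^d\times\R^{n-d}$. Write $F=\sum f_{\alpha\beta}\,y'^\alpha y''^\beta$, let $E_F$ be the set of exponents $\alpha$ that occur, and put
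\[
\mu_F(y'):=\max_{\alpha\in E_F}y'^\alpha\qquad(y'\in[1,\infty)^d).
\]

\begin{lemma}\label{sector}
a) If $N\prec F$, then $\mu_N\le\mu_F$.

b) Let $F$ be flat and $b\in\R^{n-d}$. There are $c>0$ and $K_0>1$ such that $\wt F(y',b)\ge c\mu_F(y')$ whenever $y_d\ge K_0$ and $y_i\ge K_0y_{i+1}$ for $i<d$.
\end{lemma}

\begin{proof}
a) By continuity, $\deg_wN\le\deg_wF$ also holds for $w=(\log y',0)$.

b) By equivalence of norms on polynomials in $y''$, the number $\wt F(y',b)$ dominates a constant multiple of $\sum_\beta|\sum_\alpha f_{\alpha\beta}y'^\alpha|$. If the claim fails, there is a sequence of points $y'$ along which $y_d\to\infty$, $y_i/y_{i+1}\to\infty$, and this sum is $o(\mu_F(y'))$. After passing to a subsequence, $\mu_F(y')=y'^{\alpha_0}$ for a fixed $\alpha_0$, and $y'^{\alpha-\alpha_0}\to c_\alpha\in[0,1]$ for all $\alpha\in E_F$. With $E_0:=\{\alpha:c_\alpha>0\}$ we obtain
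\begin{equation}\label{vanish}
\sum_{\alpha\in E_0}f_{\alpha\beta}c_\alpha=0\quad\text{for all }\beta .
\end{equation}
Write $\log y'=t+w'$, where $t$ is the orthogonal projection onto the span of $E_0-\alpha_0$. Then $t$ converges to some $t_*$, and $c_\alpha=e^{(\alpha-\alpha_0)\cdot t_*}$ for $\alpha\in E_0$. Far enough along the sequence we have $w'_1>\dots>w'_d>0$, and $E_0$ is exactly the set where $w'\cdot\alpha$ is maximal on $E_F$. Fix such a $w'$ and put $w=(w',s,s^2,\dots,s^{n-d})$ with small $s>0$. This weight is admissible, and $F_w=y''^\beta\sum_{\alpha\in E_0}f_{\alpha\beta}y'^\alpha$ for a single $\beta$. By \eqref{vanish}, $F_w$ vanishes at $(e^{t_*},1,\dots,1)$, contrary to flatness.
\end{proof}

We now prove the multiplier result. Its hypotheses concern lattice points only, although the coordinates adapted to $P$ and $Q$ may be irrational.

\begin{proposition}\label{suff}
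Let $A$ be a closed operator in a UMD space $X$, let $P,Q$ be flat, and let $L(k)=P(k)+Q(k)A\colon D(A)\to X$ be bijective for all $k\in\Z^n$. Assume one of the following conditions on the functions $\partial^\gamma P(k)L(k)^{-1}$ and $\partial^\gamma Q(k)AL(k)^{-1}$, $\gamma\in\N_0^n$:
\begin{itemize}
\item[(A)] they are $\cR^n$-bounded;
\item[(B)] their ranges are $\cR$-bounded, and $(P,Q)$ is unmixed.
\end{itemize}
Then $N(k)L(k)^{-1}$ is a multiplier for all $N\prec P$, and $N(k)AL(k)^{-1}$ is a multiplier for all $N\prec Q$.
\end{proposition}

\begin{proof}
Let $M$ be one of the functions in the conclusion. Call $\Gamma\subset\Z^n$ \emph{good} if $\one_\Gamma$ and $\one_\Gamma M$ are multipliers. Finite sets are good, and so are finite unions of good sets. If $\Z^n$ were not good, the complements of the good sets would lie in an ultrafilter, which would contain no good set. It therefore suffices to find a good set in each nonprincipal ultrafilter $\mathcal U$ on $\Z^n$.

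\emph{Step 1: coordinates.} Take limits along $\mathcal U$. Put $v_1=\lim k/|k|$ and $y_1=v_1\cdot k$. If $|k-y_1v_1|\to\infty$, repeat the construction with this remainder, and continue until the remainder is bounded. Completing $v_1,\dots,v_d$ to an orthonormal basis gives coordinates $y=(y',y'')$ with
\[
y_d\to+\infty,\qquad y_i/y_{i+1}\to\infty\quad(i<d),\qquad y''\to b\in\R^{n-d}.
\]
Let $K_0$ serve for both $P$ and $Q$ in Lemma~\ref{sector}. Let $\delta>0$ be small, $\rho:=1+\delta$, $K\in\N$, and
\begin{align*}
J&:=\{j\in\N^d:\ j_d\ge K,\ j_i-j_{i+1}\ge K\text{ for }i<d\},\\
\Gamma_S&:=\Big\{k\in\Z^n:\ y'(k)\in\bigcup_{j\in S}I_j,\ |y''(k)-b|_\infty\le\delta\Big\}\qquad(S\subset J).
\end{align*}
Then $\Gamma_J\in\mathcal U$. We will show that $\Gamma_J$ is good if first $\delta$ is chosen small and then $K$ large. Constants denoted by $C$ do not depend on $\delta$, $K$ or $S$. For $\theta=(\theta',\theta'')\in\C^n$ put
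\[
Y_j(\theta):=\big(\rho^{j_1}(1+\theta_1),\dots,\rho^{j_d}(1+\theta_d),\,b+\theta''\big).
\]

\emph{Step 2: lattice points.} The image of $Z=\operatorname{span}\{v_1,\dots,v_d\}$ in $\R^n/\Z^n$ has a finite $\delta$-net. So there is a finite set $Z_0\subset Z$ such that for each $v\in Z$ one finds $z\in Z_0$ and $k\in\Z^n$ with $|v-z-k|\le\delta$. Hence there are $R=R(\delta)$ and lattice points $k^i_m$, $k^0$ with
\[
|k^i_m-\rho^mv_i|\le R,\quad|y''(k^i_m)|\le\delta,\qquad|k^0|\le R,\quad|y''(k^0)-b|\le\delta ,
\]
where $k^0$ exists because $y''\to b$. Fix $K$ with $\rho^K\ge\max\{K_0,R/\delta\}$. Put $k_j:=k^0+\sum_{i\le d}k^i_{j_i}$, and define $\eta(j)$ by $y(k_j)=Y_j(\eta(j))$. For $i>d$, $\eta_i$ is a sum of $d+1$ terms, each bounded by $\delta$ and depending on at most one index. For $i\le d$, it is $\rho^{-j_i}$ times such a sum with terms bounded by $R$. By Lemma~\ref{Rd}~c),
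\begin{equation}\label{eta}
\|\eta_i\|_J\le(d+1)\delta\qquad(i=1,\dots,n).
\end{equation}

\emph{Step 3: freezing the coefficients.} Let $F$ be $P$ or $Q$, and abbreviate $\mu_F(j):=\mu_F(\rho^{j_1},\dots,\rho^{j_d})$. Let $\alpha_F(j)$ be the lexicographically largest maximizer of $\alpha\cdot j$ on $E_F$. We consider finitely many $N\prec F$, namely the derivatives of $F$ and, for the appropriate $F$, the numerator of $M$. With the normalization by $F$ understood, put
\[
N_j(\theta):=\frac{N(Y_j(\theta))}{\mu_F(j)}=\sum_{\alpha\in E_N}z_\alpha(j)\pi_\alpha(\theta),\qquad z_\alpha(j):=\rho^{(\alpha-\alpha_F(j))\cdot j}.
\]
The polynomials $\pi_\alpha$ do not depend on $\delta$ or $j$, and $0<z_\alpha\le1$ by Lemma~\ref{sector}~a). Partition $J$ into finitely many sets $S$, each cut out by finitely many half-spaces, on which $\alpha_P$ and $\alpha_Q$ are constant and every $z_\alpha$ oscillates by at most $\delta$. It suffices to show that each $\Gamma_S$ is good.

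Fix $S$ and $j^*\in S$, and put $c_N:=N_{j^*}(0)$. On $S$ we have $z_\alpha(j)-z_\alpha(j^*)=\phi((\alpha-\alpha_F)\cdot j)$ for a monotone function $\phi$ with $|\phi|\le\delta$. By Lemma~\ref{tools}~b), this array has norm at most $C\delta$. Thus, for scalar arrays $\theta_i$ with $\|\theta_i\|_S\le1$,
\begin{equation}\label{freeze}
\big\|j\mapsto N_j(\theta(j))-c_N\big\|_S\le C\big(\delta+\max_i\|\theta_i\|_S\big).
\end{equation}

\emph{Step 4: the frozen operators.} For scalar arrays $\sigma,\tau$ on $S$ put $\Lambda(\sigma,\tau):=\sigma\mu_P+\tau\mu_QA$. If all operators in this array are bijective, put $U:=\mu_P\Lambda(\sigma,\tau)^{-1}$ and $V:=\mu_QA\Lambda(\sigma,\tau)^{-1}$. Then
\begin{equation}\label{neumann}
\Lambda(\sigma',\tau')=\big(1+(\sigma'-\sigma)U+(\tau'-\tau)V\big)\Lambda(\sigma,\tau).
\end{equation}
Suppose that $U,V$ have norm at most $C_0$ and that $\|\sigma'-\sigma\|_S+\|\tau'-\tau\|_S\le1/(2C_0)$. By the Neumann series, the arrays belonging to $(\sigma',\tau')$ then exist and have norm at most $2C_0$. Here ``norm'' may mean either $\|\cdot\|_S$ or the $\cR$-bound of the range. In this step we use the first meaning in case (A) and the second in case (B).

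By Lemma~\ref{sector}~b), some derivative $N$ of $P$ satisfies $|c_N|\ge1/C$. By \eqref{eta} and \eqref{freeze}, the array $N(k_j)/\mu_P(j)$ has an inverse of norm at most $C$ if $\delta$ is small. The array $N(k_j)L(k_j)^{-1}$ has norm at most $C$ by hypothesis. Hence so does $\mu_P(j)L(k_j)^{-1}$, and in the same way so does $\mu_Q(j)AL(k_j)^{-1}$. Now $L(k_j)=P_j(\eta(j))\mu_P(j)+Q_j(\eta(j))\mu_Q(j)A$. So \eqref{eta}, \eqref{freeze} and \eqref{neumann} show that, for small $\delta$, the arrays
\[
U_0(j)=\big(c_P+c_Q\rho^{(\alpha_Q-\alpha_P)\cdot j}A\big)^{-1},\qquad V_0(j)=\rho^{(\alpha_Q-\alpha_P)\cdot j}AU_0(j)
\]
belonging to $(c_P,c_Q)$ exist and have norm at most $C$.

In case (B), take the generic weight $w=(j^*,0)+(s,s^2,\dots,s^n)$ with a small transcendental $s>0$. The $y'$-exponents of $P_w$ and $Q_w$ are $\alpha_P$ and $\alpha_Q$. Since the pair is unmixed, $\alpha_Q-\alpha_P$ has at most one nonzero entry. So $U_0$ and $V_0$ depend on only one index, and Lemma~\ref{Rd}~c) applies. In both cases we conclude that $\|U_0\|_S+\|V_0\|_S\le C$.

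\emph{Step 5: expansion.} By \eqref{freeze} there is $\theta_0>0$, independent of $\delta$, with the following property. If $\delta\le\theta_0/2$, $\theta\in\C^n$ and $|\theta|_\infty\le\theta_0$, then the array
\[
G(\theta)(j):=1+(P_j(\theta)-c_P)U_0(j)+(Q_j(\theta)-c_Q)V_0(j)
\]
satisfies $\|G(\theta)-1\|_S\le1/2$. If $M=NL^{-1}$, put $\mathbf M(\theta)(j):=N_j(\theta)U_0(j)G(\theta)(j)^{-1}$. If $M=NAL^{-1}$, use $V_0$ in place of $U_0$. Then $\mathbf M$ is a bounded holomorphic function on the polydisc, with values in the Banach algebra of arrays. Therefore
\[
\mathbf M(\theta)=\sum_{\beta\in\N_0^n}T_\beta\theta^\beta,\qquad\|T_\beta\|_S\le C\theta_0^{-|\beta|}.
\]
For $k\in\Gamma_S$ let $j=j(k)$ be the index with $y'(k)\in I_j$, and write $y(k)=Y_j(\theta(k))$. Then $|\theta(k)|_\infty\le\delta$, and \eqref{neumann} gives
\[
M(k)=\mathbf M(\theta(k))(j(k))=\sum_\beta T_\beta(j(k))\,\theta(k)^\beta .
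\]
For $i\le d$ let $\phi_{i,r}(t):=(\rho^{-m}t-1)^r$ on $[\rho^m,\rho^{m+1})$, $m\in\N$. For $i>d$ let $\phi_{i,r}(t):=(t-b_i)^r$ on $[b_i-\delta,b_i+\delta]$, where $b=(b_{d+1},\dots,b_n)$. Extend these functions by zero. Then $[\phi_{i,r}]\le C_\delta\delta^r$, and $\one_{\Gamma_S}M$ is the sum over $\beta$ of the products of $\prod_i\phi_{i,\beta_i}(y_i(k))$ with the step function belonging to $\one_ST_\beta$. By Lemma~\ref{tools}, the term with index $\beta$ has multiplier norm at most $C_{\delta,S}(\delta/\theta_0)^{|\beta|}$. The series converges, so $\one_{\Gamma_S}M$ is a multiplier. The same lemma shows that $\one_{\Gamma_S}$ is a multiplier.
\end{proof}

We turn to the obstruction. For polynomials $K_i$ on $\R^n$, consider the inequality
\begin{equation}\label{sq}
\Big\|\Big(\sum_i|\varphi_i|^2\Big)^{1/2}\Big\|_p\le C\Big\|\Big(\sum_i|K_i(D)\varphi_i|^2\Big)^{1/2}\Big\|_p\qquad(\varphi_i\in C_c^\infty(\R^n)),
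\end{equation}
where the sums are finite. It is preserved, with the same constant, under limits of polynomials of bounded degree. By modulation and a change of variables, it is preserved under the substitution $K_i(\xi)\mapsto K_i(\xi^0+\Psi\xi)$ with $\xi^0\in\R^n$ and an invertible real matrix $\Psi$. Taking limits, we may allow singular $\Psi$ too.

The next lemma is a variant of Fefferman's argument \cite{Fe}. We use Besicovitch's construction in the form found in \cite{Ke}.

\begin{lemma}\label{besi}
Let $p\ne2$, and let $h$ be a nonconstant polynomial in one variable. There is no $C$ such that \eqref{sq} holds on $\R^2$ for all finite families $K_i(\xi)=h(\xi_2-s_i\xi_1)$, $s_i\in\R$.
\end{lemma}

\begin{proof}
Suppose there is such a $C$. Substituting a constant for $\xi$ shows that $h$ has no real zero. Thus $1/h$ is the Fourier transform of a function $0\ne g\in L^1(\R)$ that is an exponential polynomial on each half-line. The operators
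\[
T_sf(x)=\int_\R g(t)f(x_1+st,x_2-t)\,dt
\]
have the symbols $1/h(\xi_2-s\xi_1)$ and preserve the Schwartz space. By density,
\begin{equation}\label{sqT}
\Big\|\Big(\sum_i|T_{s_i}f_i|^2\Big)^{1/2}\Big\|_p\le C\Big\|\Big(\sum_i|f_i|^2\Big)^{1/2}\Big\|_p\qquad(f_i\in L^p(\R^2)).
\end{equation}
Passing to adjoints and reflecting $x\mapsto-x$ if necessary, we may assume that $p<2$ and that $g\not\equiv0$ on $(2,\infty)$. Choose $\phi\in C_c^\infty(0,1)$ with $g*\phi\not\equiv0$ on $(2,\infty)$.

For $m\in\N$ and $\omega\in\{0,1\}^m$ put $\ell_\omega(t):=\sum_{i=1}^m\omega_i2^{-i}(t-i/m)$. Let $\chi_\omega$ be the indicator function of the strip $0\le x_1-\ell_\omega(x_2)<2^{-m}$. If $\omega$ and $\omega'$ first differ at the index $r$, then for $t\ge2$
\[
|\ell_\omega(t)-\ell_{\omega'}(t)|\ge(t-r/m)\Big(2^{-r}-\sum_{r<i\le m}2^{-i}\Big)\ge2^{-m}.
\]
So the strips are disjoint in $x_2\ge2$. Now let $(r-1)/m\le t\le r/m$ with $1\le r\le m$. The terms of $\ell_\omega(t)$ with $i<r$ produce at most $2^{r-1}$ values, and the remaining terms have a sum in $[-2^{2-r}/m,0]$. Hence the section of the union of the strips at height $t$ has length at most $2/m+2^{r-1-m}$. Consequently this union has area at most $3/m$ in $0\le x_2\le1$.

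Put $f_\omega:=\phi(x_2)\chi_\omega$ and $s_\omega:=-\sum\omega_i2^{-i}$. Then $T_{s_\omega}f_\omega=(g*\phi)(x_2)\chi_\omega$. The left side of \eqref{sqT} is at least $\|g*\phi\|_{L^p(2,\infty)}>0$. By H\"older's inequality, the right side is at most $C(3/m)^{1/p-1/2}\|\phi\|_2$. This is impossible for large $m$.
\end{proof}

\begin{proposition}\label{obstr}
Let $p\ne2$, let $w$ be admissible, and let $F=F_w$ and $G=G_w$ be nonzero polynomials. Assume that $F(y^0)=0\ne G(y^0)$ for some $y^0\in(\R\setminus\{0\})^n$. Then there are no constant $C$ and complex sequence $\tau_l$ with $|\tau_l|\to\infty$ such that
\begin{equation}\label{GF}
\|G(D)\varphi\|_p\le C\|(G+\tau_lF)(D)\varphi\|_p\qquad(\varphi\in C_c^\infty(\R^n),\ l\in\N).
\end{equation}
\end{proposition}

\begin{proof}
Put $B:=\operatorname{diag}(w)$, $a:=\deg_wF$ and $c(t):=e^{tB}y^0$. Write $F(y^0+\xi)=H(\xi)+O(|\xi|^{m+1})$, where $H\ne0$ is homogeneous of degree $m\ge1$. Since $F(e^{tB}y)=e^{at}F(y)$,
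\begin{equation}\label{taylor}
F(c(t)+\delta\xi)=\delta^me^{at}H(e^{-tB}\xi)+O(\delta^{m+1}).
\end{equation}
Consider the proper subspace $W:=\{v\in\R^n:\partial_vH=0\}$ of $\R^n$. Comparing the terms of degree $m-1$ at $y^0$ in Euler's identity $(By)\cdot\nabla F=aF$ gives $By^0\in W$. The $w_i$ are distinct and nonzero, and all entries of $y^0$ are nonzero. By Vandermonde's determinant, $By^0,\dots,B^ny^0$ span $\R^n$. Hence $W$ is not invariant under $B$. Choose $v\in W$ with $Bv\notin W$, and then $\xi^0\in\R^n$ such that $z\mapsto H(\xi^0+zBv)$ is not constant.

Suppose that \eqref{GF} holds. We may assume that $\tau_l/|\tau_l|\to\zeta$. We argue as in Meyer's lemma \cite{Fe}. Given finitely many $t_i\in\R$, apply \eqref{GF} to
\[
\varphi(x)=\sum_i\varepsilon^1_i\,e^{ic(t_i)\cdot x}\varphi_i(\delta_lx)/G(c(t_i)),\qquad\delta_l:=|\tau_l|^{-1/m}.
\]
Take $p$-th moments, use Khintchine's inequality, rescale, and let $l\to\infty$. By \eqref{taylor} we obtain \eqref{sq}, with a constant independent of the $t_i$, for
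\[
K_i(\xi)=1+\zeta e^{at_i}H(e^{-t_iB}\xi)/G(c(t_i)).
\]
Now take $t_i=\delta s_i$ and replace $\xi$ by $\xi^0+\delta^{-1}\xi_1v+\xi_2Bv$. We have
\[
e^{-\delta sB}\big(\xi^0+\delta^{-1}\xi_1v+\xi_2Bv\big)=\delta^{-1}\xi_1v+\xi^0+(\xi_2-s\xi_1)Bv+O(\delta),
\]
and $H$ is invariant under translation in the direction $v$. Letting $\delta\to0$ therefore gives \eqref{sq} for $K_i(\xi)=h(\xi_2-s_i\xi_1)$, where
\[
h(z):=1+\zeta H(\xi^0+zBv)/G(y^0)
\]
is not constant. Testing with product functions reduces the inequality to $\R^2$. This contradicts Lemma~\ref{besi}.
\end{proof}

\section{$\nu$-periodic boundary value problems}

Let $\nu\in\C^n$, let $A$ be a closed operator in $X$, and let $P,Q$ be nonzero polynomials with $Q\prec P$. For $u\in L^p(\cQ_n,X)$, we understand $N(D)u$ as $e^{\nu\cdot x}N(D-i\nu)(e^{-\nu\cdot x}u)$, with derivatives taken in the sense of periodic distributions.

\begin{definition}
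The space $W^{F,p}_{\nu,per}(\cQ_n,X)$ consists of all $u\in L^p(\cQ_n,X)$ such that $N(D)u\in L^p(\cQ_n,X)$ for every $N\prec F$. A \emph{solution} of \eqref{bvp} is a function $u\in W^{P,p}_{\nu,per}(\cQ_n,X)$ such that $u(x)\in D(A)$ almost everywhere, $Au\in W^{Q,p}_{\nu,per}(\cQ_n,X)$, and \eqref{bvp} holds.
\end{definition}

For elliptic $F$ of order $m$, this is the Sobolev space $W^{m,p}_{\nu,per}(\cQ_n,X)$ by \cite[Lemma~3.2]{DN}. So for elliptic $P,Q$ the notion of solution is that of \cite{DN}. We define $L(k)\colon D(A)\to X$ by \eqref{symbol}, and write $k_\nu:=k-i\nu$.

\begin{theorem}\label{main}
Let $1<p<\infty$ and $Q\prec P$. Consider the following assertions.
\begin{itemize}
\item[(i)] Equation \eqref{bvp} has exactly one solution for every $f\in L^p(\cQ_n,X)$.
\item[(ii)] All $L(k)$ are bijective, and the functions $N(k)L(k)^{-1}$ $(N\prec P)$ and $N(k)AL(k)^{-1}$ $(N\prec Q)$ are multipliers.
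\item[(iii)] All $L(k)$ are bijective, and for all $\gamma$ the functions $\partial^\gamma P(k_\nu)L(k)^{-1}$ and $\partial^\gamma Q(k_\nu)AL(k)^{-1}$ are $\cR^n$-bounded.
\item[(iv)] All $L(k)$ are bijective, and the sets $\{\wt P(k)L(k)^{-1}:k\in\Z^n\}$ and $\{\wt Q(k)AL(k)^{-1}:k\in\Z^n\}$ are $\cR$-bounded.
\end{itemize}

a) Let $X$ be a UMD space, and let $P$ and $Q$ be flat. Then {\rm(i)}, {\rm(ii)} and {\rm(iii)} are equivalent. If, in addition, $X$ has property $(\alpha)$ or $(P,Q)$ is unmixed, they are also equivalent to {\rm(iv)}.

b) Let $X$ be any Banach space, let $A$ be unbounded, and let $p\ne2$. If {\rm(i)} holds and one of the polynomials $P,Q$ is flat, then so is the other.
\end{theorem}

\begin{proof}
The substitution $u=e^{\nu\cdot x}v$ replaces $P$ and $Q$ by complex translates, which are equally strong. By Lemma~\ref{rules}~a) we may assume that $\nu=0$.

We first show that (i) $\Leftrightarrow$ (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) without further hypotheses. Since $A$ is closed, every solution satisfies $\hat u(k)\in D(A)$ and $L(k)\hat u(k)=\hat f(k)$. Assume (i). Right-hand sides of the form $e^{ik\cdot x}z$ show that $L(k)$ is onto, and solutions of this form show that it is injective. Thus $L(k)^{-1}$ and $AL(k)^{-1}$ are bounded. The functions in (ii) map $\hat f$ to the Fourier coefficients of $N(D)u$ and $N(D)Au$, so they are multipliers. Conversely, assume (ii) and put $u:=T_{L^{-1}}f$. By Fej\'er's theorem and the closedness of $A$, we have $u(x)\in D(A)$ almost everywhere and $Au=T_{AL^{-1}}f$. Hence $u$ is a solution, and it is unique because the $L(k)$ are injective. The implication (ii) $\Rightarrow$ (iii) is Lemma~\ref{Rd}~a). By the contraction principle, (iv) says precisely that the functions in (iii) exist and have $\cR$-bounded ranges.

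Part a) now follows from Proposition~\ref{suff} and Lemma~\ref{Rd}~b). We prove b) in three steps.

\emph{Step 1: approximate eigenvalues.} Since $D(A)\ne X$, we have $Q(k)\ne0$, and $-P(k)/Q(k)$ belongs to the resolvent set of $A$ for all $k$. If $P/Q$ is bounded on $\Z^n$, then $P$ and $Q$ are equally strong and we are done. So assume that the resolvent set is unbounded. We claim that there are $\lambda_l\in\C$ and unit vectors $z_l\in D(A)$ with
\begin{equation}\label{approx}
|\lambda_l|\to\infty,\qquad\|Az_l-\lambda_lz_l\|\le|\lambda_l|/l .
\end{equation}
Otherwise there are $c,R>0$ with $\|(\lambda-A)z\|\ge c|\lambda|\|z\|$ for $|\lambda|\ge R$ and $z\in D(A)$. The region $|\lambda|\ge R$ is connected and meets the resolvent set, so by the method of continuity it is contained in it. Then $\lambda(\lambda-A)^{-1}$ is bounded and has an expansion $T_0+T_1/\lambda+\cdots$ at infinity. From $(\lambda-A)^{-1}z\to0$ and $A(\lambda-A)^{-1}z\to T_0z-z$ we get $T_0=1$, as $A$ is closed. Next, $\lambda(\lambda-A)^{-1}z\to z$ and $A\lambda(\lambda-A)^{-1}z\to T_1z$ for every $z\in X$. Hence $A=T_1$ is bounded, a contradiction.

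\emph{Step 2: a scalar estimate.} Since $PL^{-1}$ is a multiplier, every smooth periodic scalar function $\varphi$ satisfies
\begin{align*}
\|P(D)\varphi\|_p&\le C\|P(D)\varphi\,z_l+Q(D)\varphi\,Az_l\|_p\\
&\le C\|(P+\lambda_lQ)(D)\varphi\|_p+\frac Cl\|\lambda_lQ(D)\varphi\|_p .
\end{align*}
We have $\|\lambda_lQ(D)\varphi\|_p\le\|P(D)\varphi\|_p+\|(P+\lambda_lQ)(D)\varphi\|_p$, so the last term can be absorbed for large $l$. This gives
\begin{equation}\label{scalar}
\|P(D)\varphi\|_p+\|\lambda_lQ(D)\varphi\|_p\le C\|(P+\lambda_lQ)(D)\varphi\|_p .
\end{equation}
In particular, \eqref{scalar} holds for all $\varphi\in C_c^\infty(\R^n)$ supported in $(-\pi,\pi)^n$.

\emph{Step 3: rescaling.} Suppose that $\{F,G\}=\{P,Q\}$, where $G$ is flat and $F$ is not. Choose coordinates, an admissible $w$, and $y^0\in(\R\setminus\{0\})^n$ with $F_w(y^0)=0$. Then $G_w(y^0)\ne0$. Put $\kappa:=\deg_wP-\deg_wQ\ge0$.

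Let $\varphi\in C_c^\infty(\R^n)$, and use the coordinates in $x$-space dual to $y$. As all $w_i$ are positive, \eqref{scalar} applies to $\varphi(\rho^wx)$ for large $\rho$. We rescale, divide by $\rho^{\deg_wP}$, and pass to a limit to obtain
\begin{equation}\label{model}
\|P_w(D)\varphi\|_p+\|\tau Q_w(D)\varphi\|_p\le C\|(P_w+\tau Q_w)(D)\varphi\|_p
\end{equation}
for the following values of $\tau$.

If $\kappa>0$, assume that $\lambda_l/|\lambda_l|\to\zeta$. Fix $t>0$, take $\rho=(|\lambda_l|/t)^{1/\kappa}$, and let $l\to\infty$. This gives \eqref{model} for all $\tau=t\zeta$. We let $t\to\infty$ if $F=Q$. If $F=P$, we divide by $|\tau|$ and let $t\to0$. Either way we obtain \eqref{GF} for $F_w$ and $G_w$.

If $\kappa=0$, then $|Q_w|\le C|P_w|$, which forces $F=Q$. Fixing $l$ and letting $\rho\to\infty$ gives \eqref{model} for $\tau=\lambda_l$, and again \eqref{GF} follows.

In both cases we have contradicted Proposition~\ref{obstr}.
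\end{proof}

\begin{remark}
a) Let $P$ and $Q$ be elliptic. Then both are flat and the pair is unmixed. The second set in (iv) is controlled by the first, because $Q(k_\nu)AL(k)^{-1}=1-P(k_\nu)L(k)^{-1}$. So Theorem~\ref{main}~a) contains \cite[Theorem~3.6]{DN}.

b) The proof of Theorem~\ref{main}~b) uses only the bijectivity of the $L(k)$ and the estimate $\|P(D)u\|_p\le C\|f\|_p$. The obstruction is therefore not caused by the additional derivatives in our solution space.

c) The restriction $p\ne2$ in Theorem~\ref{main}~b) is needed. For $p=2$ and a Hilbert space $X$, Plancherel's theorem shows that (i) and (iv) are equivalent for all $Q\prec P$.
\end{remark}

For elliptic $P$, the UMD property is itself a consequence of solvability. The proof adapts an argument of Bourgain \cite{Bo83}; see \cite{GMS} for scalar multipliers.

\begin{proposition}\label{umd}
Let $n\ge2$, let $P$ be elliptic of order $m\ge1$, and let $\deg Q\le m$. If assertion {\rm(i)} of Theorem~\ref{main} holds, then $X$ is a UMD space.
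\end{proposition}

\begin{proof}
We may assume that $\nu=0$. Assertion (ii) holds, so $\|L(k)^{-1}\|\le C(1+|k|)^{-m}$. Let $P_m,Q_m$ be the homogeneous parts of degree $m$. Let $\omega\in\R^n$ be a unit vector, chosen with $Q_m(\omega)=0$ if this is possible, and let $\omega'\perp\omega$ be another unit vector. If $Q_m(\omega)\ne0$, then $Q$ is elliptic of order $m$, and $\|AL(k)^{-1}\|\le C(1+|k|)^{-m}$. In either case, (ii) shows that
\[
M(k):=(\omega\cdot k)^m\big(P_m(\omega)+Q_m(\omega)A\big)L(k)^{-1}
\]
is a multiplier. Let $|k|\to\infty$. If $k/|k|\to\pm\omega'$, then $M(k)\to0$. If $k/|k|\to\pm\omega$, then
\[
M(k)-1=\big(o(|k|^m)+o(|k|^m)A\big)L(k)^{-1}
\]
with scalar $o$-terms. Hence $M(k)z\to z$ for all $z\in Y$, where $Y:=X$ if $Q_m(\omega)\ne0$ and $Y:=D(A)$ otherwise.

Let $f(t)=\sum_{l=1}^r\phi(t_l)g_l(t_1,\dots,t_{l-1})$, where $\phi$ is a scalar trigonometric polynomial of mean zero and the $g_l$ are $Y$-valued trigonometric polynomials. Let $E\subset\{1,\dots,r\}$. Choose $k_1,\dots,k_r\in\Z^n$ successively, each very large compared with its predecessors. Take the direction of $k_l$ close to $\omega$ for $l\in E$, and close to $\omega'$ otherwise. Apply $T_M$ to $x\mapsto f(t_1+k_1\cdot x,\dots,t_r+k_r\cdot x)$ and integrate over $t$. The frequencies of the $l$-th summand are large and nearly parallel to $\pm k_l$. In the limit we get
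\[
\Big\|\sum_{l\in E}\phi(t_l)g_l\Big\|_{L^p(\cQ_r,X)}\le\|T_M\|\,\|f\|_{L^p(\cQ_r,X)} .
\]
By approximation this extends to $\phi=\operatorname{sgn}\cos$ and to bounded measurable $g_l$ with values in $\overline Y$. So Paley--Walsh martingale differences in $\overline Y$ are unconditional, which implies that $\overline Y$ is a UMD space \cite[Section~4.2]{HNVW1}.

It remains to show that $D(A)$ is dense if $Q_m(\omega)=0$. Let $z\in X$, $|k|\to\infty$ and $k/|k|\to\omega$. The vectors $P(k)L(k)^{-1}z$ are bounded in the reflexive space $\overline{D(A)}$, so a subsequence has a weak limit $z'\in\overline{D(A)}$. Along it, $Q(k)L(k)^{-1}z\to0$, while $AQ(k)L(k)^{-1}z\to z-z'$ weakly. The graph of $A$ is weakly closed, and thus $z=z'$.
\end{proof}

Theorem~\ref{main} and Proposition~\ref{umd} together give the following characterizations.

\begin{corollary}\label{complete}
Let $A$ be an unbounded closed operator in $X$, and let $p\ne2$.

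a) Let $n\ge2$, let $P$ be elliptic of positive order, and let $Q\neq0$ be any polynomial with $\deg Q\le\deg P$. Then \eqref{bvp} is uniquely solvable for all $f\in L^p(\cQ_n,X)$ if and only if $X$ is a UMD space, $Q$ is flat, and {\rm(iii)} holds.

b) Let $X$ be a UMD space, and let $P\ne0$ be any polynomial. Then $P(D)u+Au=f$ is uniquely solvable for all $f\in L^p(\cQ_n,X)$ if and only if $P$ is flat and {\rm(iii)} holds with $Q=1$.
\end{corollary}

We next show that the passage from (iv) to (iii) cannot be avoided.

\begin{theorem}\label{alpha}
Let $Q\prec P$ be flat. Assume that for some $c>0$, some $\vartheta<\pi$ and all $k\in\Z^n$,
\[
|P(k_\nu)|\ge c\wt P(k),\qquad|Q(k_\nu)|\ge c\wt Q(k),\qquad|\arg(P(k_\nu)/Q(k_\nu))|\le\vartheta .
\]
Let $Y$ be a UMD space. Then {\rm(iv)} implies {\rm(i)} for every closed operator $A$ in $X=L^p((0,1),Y)$ if and only if $Y$ has property $(\alpha)$ or $(P,Q)$ is unmixed.
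\end{theorem}

\begin{proof}
The space $X$ inherits the UMD property and property $(\alpha)$ from $Y$, so one direction follows from Theorem~\ref{main}. For the other, let $(P,Q)$ be mixed and assume that (iv) implies (i). We take $\nu=0$ and put $r:=P/Q$.

Let $\mathfrak A$ be the countable set of nondecreasing sequences $a=(a_l)_{l\in\Z}$ of positive rationals that take finitely many values. Let $A_a$ be the operator with multiplier $a$ in $L^p(\cQ_1,Y)$. Let $A:=\bigoplus_aA_a$ in $\ell^p(\mathfrak A,L^p(\cQ_1,Y))$, a space isometric to $X$. For $\lambda\ne0$ with $|\arg\lambda|\le\vartheta$, the sequences $\lambda/(\lambda+a_l)$ are uniformly bounded and have uniformly bounded variation. Hence the operators $\lambda(\lambda+A_a)^{-1}$ lie in a fixed multiple of the absolutely convex hull of the identity and the projections onto the frequencies $l\ge l_0$, $l_0\in\Z$. These projections are modulations of the Riesz projection, so they form an $\cR$-bounded set. By Fubini's theorem, $\{\lambda(\lambda+A)^{-1}:|\arg\lambda|\le\vartheta\}$ is $\cR$-bounded. Our assumptions on $P$ and $Q$ now give (iv). Thus (i) holds, and $PL^{-1}=r(r+A)^{-1}$ is $\cR^2$-bounded.

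Choose coordinates and a generic $w$ with $P_w/Q_w=c_0y^\gamma$ and $\gamma_1\gamma_2\ne0$. Let $m\in\N$, $E\subset\{1,\dots,m\}^2$, and let $\Lambda>1$ be large. For $j\in\{1,\dots,m\}^2$ put $l(j):=mj_1+j_2$; these integers are distinct. Let $k^1_{j_1}$ and $k^2_{j_2}$ be lattice points nearest to
\[
\rho^w(\Lambda^{mj_1/\gamma_1},0,1,\dots,1)\quad\text{and}\quad\rho^w(0,\Lambda^{j_2/\gamma_2},0,\dots,0),
\]
respectively. Then, as $\rho\to\infty$,
\[
r_j:=r(k^1_{j_1}+k^2_{j_2})=c_0\rho^{w\cdot\gamma}\Lambda^{l(j)}(1+o(1)).
\]
Fix a large $\rho$. Choose $a\in\mathfrak A$ such that $a_{l(j)}$ is within a factor $2$ of $\Lambda^{-1/3}|r_j|$ for $j\in E$, and of $\Lambda^{1/3}|r_j|$ for $j\notin E$. This is compatible with monotonicity for large $\Lambda$, and it gives $r_j/(r_j+a_{l(j)})=\one_E(j)+O(\Lambda^{-1/3})$.

Apply the $\cR^2$-bound to the functions $t\mapsto e^{il(j)t}z_j$, $z_j\in Y$, placed in the summand $a$. The factors $e^{imj_1t}e^{ij_2t}$ are absorbed by $\varepsilon_j$. Letting $\Lambda\to\infty$, we obtain
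\[
\Big\|\sum_{j\in E}\varepsilon_jz_j\Big\|_{L^p(\Omega,Y)}\le C\Big\|\sum_j\varepsilon_jz_j\Big\|_{L^p(\Omega,Y)}
\]
with $C$ independent of $m$ and $E$. So $Y$ has property $(\alpha)$.
\end{proof}

\begin{remark}\label{open}
a) Let $P$ be elliptic, under the assumptions of Theorem~\ref{alpha}. By Lemma~\ref{rules}~c), the criterion (iv) is valid in all UMD spaces exactly when $Q$ is elliptic. For example, it fails for $P=1+\xi_1^2+\xi_2^2$, $Q=1+\xi_1^2$, $\nu=0$ and a suitable $A$, if $Y$ is a Schatten class $S^q$ with $1<q<\infty$, $q\ne2$.

b) We do not know whether (i) can hold, with $A$ unbounded and $p\ne2$, when neither $P$ nor $Q$ is flat. For $P=Q$ this leads to a scalar question: can $N/P$ be an $L^p$-multiplier for all $N\prec P$ although $P$ is not flat? This case does not arise when one of the two polynomials is elliptic.
\end{remark}

\section{Maximal regularity of cylindrical boundary value problems}

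Put $\Sigma_\psi:=\{\lambda\ne0:|\arg\lambda|<\psi\}$. Let $X$ be a UMD space, let $\varphi\in(0,\pi)$, and assume that the operators $\mu(\mu+A)^{-1}$, $\mu\in\Sigma_{\pi-\varphi}$, exist and form an $\cR$-bounded set. The main example is $X=L^p(V,F)$ with a UMD space $F$, where $A$ is a shifted realization of a parameter-elliptic boundary value problem in $V$ of angle less than $\varphi$ \cite[Theorem~8.2]{DHP}.

Let $Q\prec P$. Let $\mathbb A$ be the operator $P(D)+Q(D)A$ in $L^p(\cQ_n,X)$ whose domain is the solution space of Section~4. In the example, $u_t+\mathbb Au=f$ is a parabolic problem in the cylinder $\cQ_n\times V$. We assume that there are $\phi\in(0,\pi)$ and $c>0$ such that, for all $k\in\Z^n$ and $\lambda\in\overline\Sigma_{\pi-\phi}$,
\begin{equation}\label{par}
\begin{gathered}
|\lambda+P(k_\nu)|\ge c\big(|\lambda|+\wt P(k)\big),\qquad|Q(k_\nu)|\ge c\wt Q(k),\\
\big(\lambda+P(k_\nu)\big)/Q(k_\nu)\in\Sigma_{\pi-\varphi}.
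\end{gathered}
\end{equation}
The case of parameter-elliptic $P$, elliptic $Q$ and a space $F$ with property $(\alpha)$ is studied in \cite[Theorem~4.3]{DN}.

\begin{theorem}\label{maxreg}
Assume \eqref{par}.

a) Let $P$ and $Q$ be flat. Assume that $X$ has property $(\alpha)$, or that $Q=1$ and $(P,1)$ is unmixed. Then $\mathbb A$ is invertible, and $\{\lambda(\lambda+\mathbb A)^{-1}:\lambda\in\overline\Sigma_{\pi-\phi}\}$ is $\cR$-bounded. If $\phi<\pi/2$, then $\mathbb A$ has maximal $L^q$-regularity on $(0,\infty)$ for all $1<q<\infty$.

b) If $A$ is unbounded, $p\ne2$, and exactly one of $P,Q$ is flat, then the resolvent set of $\mathbb A$ is empty.
\end{theorem}

\begin{proof}
a) Let $\lambda\in\overline\Sigma_{\pi-\phi}$. The polynomials $\lambda+P$ and $P$ are equally strong. By \eqref{par} and the contraction principle, the pair $(\lambda+P,Q)$ satisfies (iv). Theorem~\ref{main} shows that $\lambda+\mathbb A$ has a bounded inverse.

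Next fix $\zeta\in\overline\Sigma_{\pi-\phi}$ with $|\zeta|=1$, and consider $P_\zeta(s,\xi):=\zeta s^2+P(\xi)$ on $\R^{1+n}$, with periodic conditions in the new variable. By \eqref{par}, $\wt P_\zeta(s,\xi)$ is comparable to $s^2+\wt P(\xi)$. By Lemma~\ref{rules}~b), $P_\zeta$ and $Q$ are flat on $\R^{1+n}$, and $(P_\zeta,1)$ is unmixed if $(P,1)$ is. Condition (iv) for $(P_\zeta,Q)$ again follows from \eqref{par}. Since $s^2\prec P_\zeta$, Theorem~\ref{main} and Fubini's theorem show that $s\mapsto s^2(\zeta s^2+\mathbb A)^{-1}$ is a multiplier in $L^p(\cQ_1,L^p(\cQ_n,X))$. By Lemma~\ref{Rd}, its range is $\cR$-bounded.

By the Neumann series there is $\delta_\zeta>0$ such that $\lambda(\lambda+\mathbb A)^{-1}$ is $\cR$-bounded on the union of the discs $|\lambda-\zeta s^2|\le\delta_\zeta s^2$, $s\in\N$. Finitely many such unions cover all but a bounded part of $\overline\Sigma_{\pi-\phi}$. On a compact subset of the resolvent set, the resolvent is $\cR$-bounded, again by the Neumann series. This proves the $\cR$-boundedness. The operator $\mathbb A$ is densely defined because it is sectorial in a reflexive space. Finally, by \cite[Theorem~4.2]{We}, $\cR$-sectoriality of angle less than $\pi/2$ in a UMD space implies maximal $L^q$-regularity.

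b) The polynomial $P$ is not constant, since otherwise $Q$ would be constant too and both would be flat. So $\lambda+P$ and $P$ are equally strong for every $\lambda\in\C$, and Theorem~\ref{main}~b) applies to $(\lambda+P,Q)$.
\end{proof}

\begin{remark}
Let $V$ be a bounded smooth domain, let $A$ be the negative Dirichlet Laplacian in $L^p(V)$, and let $Q=1$ and $\nu=0$. Let $P$ be a real polynomial with $P\ge c\wt P$ for some $c>0$. Then \eqref{par} holds with $\varphi=\phi=\pi/4$, and $L^p(V)$ has property $(\alpha)$. For $p\ne2$, Theorem~\ref{maxreg} shows that the problem in $\cQ_n\times V$ has maximal regularity with domain $D(\mathbb A)$ if and only if $P$ is flat. Thus it has maximal regularity for $P=\prod_i(1+\ell_i(\xi)^2)$ with arbitrary real linear forms $\ell_i$. For the hypoelliptic polynomial \eqref{bad}, it has maximal regularity only when $p=2$.
\end{remark}

\end{document}
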